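\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\NCirr}{\mathrm{NC}^{\mathrm{irr}}}
\newcommand{\uno}{\mathbf{1}}

\title[Conditionally monotone cumulants: a short proof]{A short proof of the shuffle-algebraic description\\ of conditionally monotone cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Celestino and Ebrahimi-Fard showed that conditionally monotone cumulants form the infinitesimal character which an extension of the inverse pre-Lie Magnus expansion sends to the Boolean cumulants. We prove their theorem by a single induction, whose step splits the outer block of an irreducible non-crossing partition in two. Monotone partitions and their enumeration are not needed. The description of monotone cumulants as a convolution logarithm, which is an input of the original proof, comes out as a special case. The formula relating c-free and c-monotone cumulants follows as well.
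\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Free, Boolean and monotone independence each come with a family of \emph{cumulants}, tied to the moments by a sum over non-crossing partitions \cite{Spe,SW,HS}. On an algebra $\A$ with two linear functionals $\varphi$ and $\psi$, one may weight the outer and the inner blocks of a partition differently. This leads to the \emph{conditionally free} (c-free) cumulants of Bo\.zejko, Leinert and Speicher \cite{BLS} and to the \emph{conditionally monotone} (c-monotone) cumulants of Hasebe \cite{Has}.

Ebrahimi-Fard and Patras \cite{EFP1,EFP2,EFP4} encoded moments as characters, and cumulants as infinitesimal characters, of a Hopf algebra of words. The infinitesimal characters carry a pre-Lie product $\lhd$. Celestino and Ebrahimi-Fard \cite{CEF} brought c-monotone cumulants into this picture. Let $\beta$ be the right half-shuffle logarithm of the character extending $\varphi$, and let $\rho'$ be the convolution logarithm of the character extending $\psi$. Their main theorem \cite[Thm.~4.6]{CEF} says that the solution $\mathsf{P}$ of
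\[
	\mathsf{P}+\frac{1}{2!}\,\mathsf{P}\lhd\rho'+\frac{1}{3!}\,(\mathsf{P}\lhd\rho')\lhd\rho'+\cdots=\beta
\]
is the infinitesimal character of the multivariate c-monotone cumulants of $(\A,\varphi,\psi)$.

The proof in \cite{CEF}, which is the only one we know of, goes through \emph{monotone partitions}, that is, non-crossing partitions with a total order on the blocks compatible with nesting. It imports three results, each with a proof of its own:
\begin{enumerate}
	\item[i)] the expansion of iterated pre-Lie products over irreducible monotone partitions \cite{CEFPP};
	\item[ii)] the hook length formula, by which a non-crossing partition $\pi$ underlies exactly $|\pi|!/t(\pi)!$ monotone partitions (see \cite{AHLV});
	\item[iii)] the identification of $\rho'$ with the monotone cumulants of $\psi$, obtained in \cite{EFP2} by expanding iterated coproducts over monotone partitions.
\end{enumerate}
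It then concludes by decomposing partitions into irreducible components. For $\varphi=\psi$, the underlying relation between Boolean and monotone cumulants is due to Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV}. Algebraic derivations of that case are given in \cite{EFP2,CEFPP} and, through a forest formula, in \cite{CP}.

\subsection*{Contributions of the paper}

We prove the theorem in full generality (Theorem~\ref{thm:main}), replacing i), ii) and iii) by one short induction (Lemma~\ref{lem:key}). The idea is to expand an iterated product $(\cdots(\alpha\lhd\gamma)\cdots)\lhd\gamma$ at its \emph{first} multiplication instead of its last. The induction hypothesis is applied to $\alpha\lhd\gamma$ in place of $\alpha$, so the induction step only touches the outer block. Since tree factorials are defined by removing roots, they then appear directly, and no orders on blocks have to be introduced or counted. Statement iii) is the case where $\alpha$ is supported on words of length two.

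We keep the standard decomposition into irreducible components. From the theory of shuffle algebras we take only what is needed to state the theorem. The same lemma also gives the formula for c-free cumulants in terms of c-monotone ones \cite[Thm.~6.2]{CEF}, without the shuffle adjoint action (Theorem~\ref{thm:relation}).

\subsection*{Organization of the paper}

Section~\ref{sec:cumulants} fixes notation for partitions and cumulants, and Section~\ref{sec:shuffle} recalls the Hopf algebra and its pre-Lie product. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:relation} treats c-free cumulants.

\section{Non-crossing partitions and cumulants}
\label{sec:cumulants}

\subsection{Combinatorial preliminaries}

A partition of a finite set of integers is \emph{non-crossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. We call the interval $[\min V,\max V]$ the \emph{hull} of a block $V$. Two blocks do not cross if one misses the hull of the other. In a non-crossing partition, a block that meets the hull of another block is contained in that hull; such a block is called \emph{inner}. The remaining blocks are \emph{outer}. Thus a block is outer exactly when it misses the hulls of all other blocks, and every block lies in the hull of exactly one outer block.

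We write $\NC(n)$ for the set of non-crossing partitions of $[n]=\{1,\ldots,n\}$, $\mathrm{I}(n)$ for the set of partitions of $[n]$ into intervals, and $|\pi|$ for the number of blocks of $\pi$. A partition $\pi\in\NC(n)$ is \emph{irreducible} if $1$ and $n$ lie in the same block. In that case we denote this block by $\pi_1$ and put
\[
	\pi^\circ:=\pi\setminus\{\pi_1\},
\]
a non-crossing partition of $[n]\setminus\pi_1$. The irreducible partitions form the set $\NCirr(n)$, and those with $m$ blocks form $\NCirr_m(n)$.

For a block $V$ of a non-crossing partition $\tau$, let $d_\tau(V)$ be the number of blocks in the hull of $V$, counting $V$ itself. This is the size of the subtree rooted at $V$ in the nesting forest $t(\tau)$. The \emph{tree factorial} of that forest is
\[
	t(\tau)!:=\prod_{V\in\tau}d_\tau(V),\qquad t(\emptyset)!:=1,
\]
which is the usual recursive definition $t!=|t|\,t_1!\cdots t_s!$ written out. Deleting an outer block $V$ leaves the other factors unchanged, so $t(\tau)!=d_\tau(V)\,t(\tau\setminus\{V\})!$. In particular $t(\pi)!=|\pi|\,t(\pi^\circ)!$ for irreducible $\pi$. Moreover, the numbers $d_\tau(V)$ of the outer blocks add up to $|\tau|$, whence
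\begin{equation}
\label{eq:roots}
	\sum_{V\text{ outer in }\tau}\frac{1}{t(\tau\setminus\{V\})!}=\frac{|\tau|}{t(\tau)!}.
\end{equation}

\subsection{Cumulants for two functionals}

Throughout, $(\A,\varphi,\psi)$ is a \emph{conditionally non-commutative probability space}: a unital complex algebra with two unital linear functionals. Pure tensors in $T_+(\A):=\bigoplus_{n\geq1}\A^{\otimes n}$ are written as words $w=a_1\cdots a_n$. The subword on a set of positions $S\subseteq[n]$ is $w_S$, and $w_\emptyset=\uno$ is the empty word. We identify a family of multilinear functionals $\{\alpha_n:\A^n\to\mathbb{C}\}_{n\geq1}$ with the linear form $\alpha(w):=\alpha_n(a_1,\ldots,a_n)$ on $T_+(\A)$. For two such forms and a non-crossing partition $\tau$ of a subset of $[n]$, we set
\[
	(\alpha,\gamma)_\tau(w):=\prod_{V\text{ outer in }\tau}\alpha(w_V)\prod_{V\text{ inner in }\tau}\gamma(w_V),
	\qquad
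	\gamma_\tau(w):=\prod_{V\in\tau}\gamma(w_V).
\]

\begin{defi}[Cumulants]
\label{def:cumulants}
The \emph{monotone cumulants} $h'$ and the \emph{free cumulants} $k'$ of $\psi$ are defined by
\begin{equation}
\label{eq:psi}
	\psi(a_1\cdots a_n)=\sum_{\pi\in\NC(n)}\frac{h'_\pi(w)}{t(\pi)!}=\sum_{\pi\in\NC(n)}k'_\pi(w).
\end{equation}
The \emph{Boolean cumulants} $b$ of $\varphi$, the \emph{c-monotone cumulants} $h^{(c)}$ and the \emph{c-free cumulants} $k^{(c)}$ are defined by
\begin{equation}
\label{eq:phi}
	\varphi(a_1\cdots a_n)=\sum_{\pi\in\mathrm{I}(n)}b_\pi(w)
	=\sum_{\pi\in\NC(n)}\frac{(h^{(c)},h')_\pi(w)}{t(\pi)!}
	=\sum_{\pi\in\NC(n)}(k^{(c)},k')_\pi(w).
\end{equation}
Here $w=a_1\cdots a_n$ is any non-empty word, and the products inside $\varphi$ and $\psi$ are taken in $\A$.
\end{defi}

Each relation determines its cumulants uniquely, by induction on $n$.

Giving $\pi\in\NC(n)$ is the same as giving an interval partition of $[n]$, formed by the hulls of the outer blocks, and an irreducible partition of each interval. The summands of the last two sums in \eqref{eq:phi} factor over these irreducible components. Hence the corresponding sums over $\NCirr(n)$ satisfy the relation that defines $b$, and therefore
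\begin{equation}
\label{eq:irr}
	b(w)=\sum_{\pi\in\NCirr(n)}\frac{h^{(c)}(w_{\pi_1})\,h'_{\pi^\circ}(w)}{t(\pi)!}
	=\sum_{\pi\in\NCirr(n)}k^{(c)}(w_{\pi_1})\,k'_{\pi^\circ}(w).
\end{equation}
This way of passing to Boolean cumulants is well known; compare \cite[Prop.~8.6]{CENPW}.

\section{The shuffle-algebraic framework}
\label{sec:shuffle}

The constructions in this section are those of \cite{EFP1,EFP2}.

\subsection{The double tensor Hopf algebra}

Let $H:=T(T_+(\A))$ be the tensor algebra over $T_+(\A)$, with product written as a bar and with unit $\uno$. It is a connected graded Hopf algebra, with counit $\epsilon$, for the multiplicative coproduct given on words by
\[
	\Delta(w)=\sum_{S\subseteq[n]}w_S\otimes w_{J_1}|\cdots|w_{J_r},
\]
where $J_1,\ldots,J_r$ are the maximal intervals of $[n]\setminus S$, from left to right. The convolution of linear forms is $f*g:=(f\otimes g)\circ\Delta$. It splits into the \emph{half-shuffles} $f\prec g$ and $f\succ g$, which on a word collect the terms with $1\in S$ and with $1\notin S$, respectively.

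A \emph{character} is a unital algebra morphism $H\to\mathbb{C}$. An \emph{infinitesimal character} is a linear form that vanishes on $\uno$ and on bar products of two or more non-empty words. The space $\g$ of infinitesimal characters is thus the dual of $T_+(\A)$, and we regard all the cumulants of Definition~\ref{def:cumulants} as elements of $\g$.

Let $\Phi$ and $\Psi$ be the characters with $\Phi(w)=\varphi(a_1\cdots a_n)$ and $\Psi(w)=\psi(a_1\cdots a_n)$. There are unique $\beta,\rho'\in\g$ such that
\[
	\Phi=\epsilon+\Phi\succ\beta,
	\qquad
	\Psi=\exp^*(\rho')=\sum_{m\geq0}\frac{(\rho')^{*m}}{m!}.
\]
The first equation is also written $\Phi=\mathcal{E}_\succ(\beta)$. On a word it reads
\[
	\Phi(w)=\sum_{j=1}^n\beta(a_1\cdots a_j)\,\Phi(a_{j+1}\cdots a_n).
\]
Iterating gives $\Phi(w)=\sum_{\pi\in\mathrm{I}(n)}\beta_\pi(w)$, so $\beta=b$. We do not assume the analogous identity $\rho'=h'$.

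\subsection{The pre-Lie product}

Let $\gamma\in\g$. Since $\gamma$ vanishes on $\uno$ and on bar products, for every linear form $f$ we have
\begin{equation}
\label{eq:conv}
	(f*\gamma)(w)=\sum_{\substack{\emptyset\neq V\subseteq[n]\\ V\text{ interval}}}f(w_{[n]\setminus V})\,\gamma(w_V).
\end{equation}
The \emph{pre-Lie product} on $\g$ is $\alpha\lhd\gamma:=\alpha\prec\gamma-\gamma\succ\alpha$. Among the terms of \eqref{eq:conv} for $f=\alpha$, those with $1\notin V$ add up to $(\alpha\prec\gamma)(w)$, and those with $1\notin V$ and $n\in V$ add up to $(\gamma\succ\alpha)(w)$. Subtracting gives the familiar formula (see \cite[Sec.~3]{CEFPP})
\begin{equation}
\label{eq:prelie}
	(\alpha\lhd\gamma)(w)=\sum_{\substack{\emptyset\neq V\subseteq[n]\setminus\{1,n\}\\ V\text{ interval}}}\alpha(w_{[n]\setminus V})\,\gamma(w_V).
\end{equation}

We write $r_\gamma(\alpha):=\alpha\lhd\gamma$. By \eqref{eq:prelie}, $r_\gamma(\alpha)(w)$ is a linear combination of values of $\alpha$ on shorter words. Hence every formal power series in $r_\gamma$ is a well-defined operator on $\g$, and it is invertible if its constant term is non-zero. In particular, the operator
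\[
	W_\gamma:=\frac{e^{r_\gamma}-\operatorname{id}}{r_\gamma}=\sum_{m\geq0}\frac{r_\gamma^m}{(m+1)!}
\]
is invertible.

\section{The infinitesimal character of conditionally monotone cumulants}
\label{sec:main}

We can now introduce the object of the main theorem.

\begin{defi}[{\cite[Def.~4.1]{CEF}}]
\label{def:P}
The \emph{c-monotone cumulant infinitesimal character} of $(\Phi,\Psi)$ is the unique $\mathsf{P}\in\g$ with $W_{\rho'}(\mathsf{P})=\beta$.
\end{defi}

To identify $\mathsf{P}$ we compute the powers of $r_\gamma$. The next example shows the induction step on one partition.

\begin{ex}
Take $\pi=\{\{1,6\},\{2,4\},\{3\},\{5\}\}$, for which $|\pi^\circ|=3$ and $t(\pi^\circ)!=2$. The outer blocks of $\pi^\circ$ are $\{2,4\}$ and $\{5\}$. Merging one or the other with $\pi_1=\{1,6\}$ gives
\[
	\sigma=\{\{1,2,4,6\},\{3\},\{5\}\}
	\qquad\text{or}\qquad
	\sigma=\{\{1,5,6\},\{2,4\},\{3\}\}.
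\]
The weights $1/t(\sigma^\circ)!$ are $1$ and $1/2$. Their sum is $3/2=|\pi^\circ|/t(\pi^\circ)!$, as in \eqref{eq:roots}.
\end{ex}

\begin{lemma}
\label{lem:key}
For all $\alpha,\gamma\in\g$, $m\geq0$ and words $w$ of length $n\geq1$,
\begin{equation}
\label{eq:key}
	\frac{1}{m!}\,r_\gamma^m(\alpha)(w)=\sum_{\pi\in\NCirr_{m+1}(n)}\frac{\alpha(w_{\pi_1})\,\gamma_{\pi^\circ}(w)}{t(\pi^\circ)!}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$, for all $\alpha$ at once. For $m=0$ both sides equal $\alpha(w)$. For $m\geq1$, write $r_\gamma^m(\alpha)=r_\gamma^{m-1}(\alpha\lhd\gamma)$. The induction hypothesis for $\alpha\lhd\gamma$, followed by \eqref{eq:prelie}, gives
\begin{equation}
\label{eq:step}
	\frac{1}{(m-1)!}\,r_\gamma^m(\alpha)(w)
	=\sum_{\sigma\in\NCirr_m(n)}\ \sum_V\frac{\alpha(w_{\sigma_1\setminus V})\,\gamma(w_V)\,\gamma_{\sigma^\circ}(w)}{t(\sigma^\circ)!},
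\end{equation}
where $V$ runs over the non-empty sets of consecutive elements of $\sigma_1$ containing neither $1$ nor $n$.

Let $\pi$ be obtained from $\sigma$ by splitting $\sigma_1$ into $\pi_1=\sigma_1\setminus V$ and $V$. Both pieces miss the hulls of the blocks of $\sigma^\circ$, and $\pi_1$ misses the hull of $V$. So $\pi\in\NCirr_{m+1}(n)$, and $V$ is outer in $\pi^\circ$. Conversely, let $\pi\in\NCirr_{m+1}(n)$ and let $V$ be outer in $\pi^\circ$. Then $\pi_1\cup V$ misses the hulls of the remaining blocks, so merging $\pi_1$ and $V$ gives a partition $\sigma\in\NCirr_m(n)$. The elements of $V$ are consecutive in $\sigma_1$, because $\pi_1$ misses the hull of $V$.

The terms of \eqref{eq:step} are therefore indexed by the pairs $(\pi,V)$ with $\pi\in\NCirr_{m+1}(n)$ and $V$ outer in $\pi^\circ$, and we have $\sigma^\circ=\pi^\circ\setminus\{V\}$. Thus the right-hand side of \eqref{eq:step} equals
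\[
	\sum_{\pi\in\NCirr_{m+1}(n)}\alpha(w_{\pi_1})\,\gamma_{\pi^\circ}(w)\sum_{V\text{ outer in }\pi^\circ}\frac{1}{t(\pi^\circ\setminus\{V\})!}.
\]
By \eqref{eq:roots} the inner sum is $m/t(\pi^\circ)!$. Dividing by $m$ gives \eqref{eq:key}.
\end{proof}

\begin{theo}[{\cite[Thm.~4.6]{CEF}}]
\label{thm:main}
Let $(\A,\varphi,\psi)$ be a conditionally non-commutative probability space, and let $\mathsf{P}$ be as in Definition~\ref{def:P}. Then, for all $n\geq1$ and $a_1,\ldots,a_n\in\A$,
\[
	\mathsf{P}(a_1\cdots a_n)=h^{(c)}_n(a_1,\ldots,a_n).
\]
\end{theo}

\begin{proof}
We first show that $\rho'=h'$. Let $x$ be the letter $1_\A$. Choose $\alpha\in\g$ supported on words of length two, with $\alpha(xx)=1$; for instance $\alpha(a_1a_2)=\psi(a_1)\psi(a_2)$. For every word $w$ of length $n\geq0$ we have
\[
	r_{\rho'}^m(\alpha)(xwx)=(\rho')^{*m}(w).
\]
Indeed, both sides equal $\epsilon(w)$ for $m=0$, and by \eqref{eq:prelie} and \eqref{eq:conv} they obey the same recursion in $m$. Now apply \eqref{eq:key} to the word $xwx$. Only partitions with $\pi_1=\{1,n+2\}$ contribute, and then $\pi^\circ$ is an arbitrary non-crossing partition of the positions of $w$ into $m$ blocks. Summing over $m$ yields $\Psi(w)=\sum_{\tau\in\NC(n)}\rho'_\tau(w)/t(\tau)!$. So $\rho'=h'$ by \eqref{eq:psi}.

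Next let $\alpha,\gamma\in\g$ be arbitrary. Divide \eqref{eq:key} by $m+1=|\pi|$ and sum over $m$. Since $|\pi|\,t(\pi^\circ)!=t(\pi)!$, we obtain
\begin{equation}
\label{eq:W}
	W_\gamma(\alpha)(w)=\sum_{\pi\in\NCirr(n)}\frac{\alpha(w_{\pi_1})\,\gamma_{\pi^\circ}(w)}{t(\pi)!}.
\end{equation}
Taking $\alpha=h^{(c)}$ and $\gamma=\rho'=h'$, and comparing with \eqref{eq:irr}, we find $W_{\rho'}(h^{(c)})=b=\beta$. As $W_{\rho'}$ is injective, $\mathsf{P}=h^{(c)}$.
\end{proof}

\begin{rem}
Given the hook length formula, \eqref{eq:key} also follows from the expansion of iterated products in \cite{CEFPP}, and \eqref{eq:W} is equivalent to \cite[Lem.~4.5]{CEF}. What is new here is only their derivation. The elementary count \eqref{eq:roots} is familiar from inductive proofs of the hook length formula for forests; for that formula see \cite[Sec.~5.1.4, Ex.~20]{Knu}. The choice between expanding at the first and at the last multiplication has a precedent in the two differential equations for monotone convolution semigroups of Hasebe and Saigo \cite[Cor.~5.2]{HS}.
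\end{rem}

\section{From conditionally monotone to conditionally free cumulants}
\label{sec:relation}

Summing \eqref{eq:key} over $m$ without dividing by $m+1$ computes $e^{r_\gamma}$. This is all that is needed to compare the two kinds of conditional cumulants.

\begin{theo}[{\cite[Prop.~6.1 and Thm.~6.2]{CEF}}]
\label{thm:relation}
In every conditionally non-commutative probability space, $k^{(c)}=W_{-\rho'}(\mathsf{P})$. Explicitly, for every word $w$ of length $n\geq1$,
\[
	k^{(c)}(w)=\sum_{\pi\in\NCirr(n)}\frac{(-1)^{|\pi|-1}}{t(\pi)!}\,h^{(c)}(w_{\pi_1})\,h'_{\pi^\circ}(w).
\]
\end{theo}

\begin{proof}
Fix $S\subseteq[n]$ containing $1$ and $n$, and let $J_1,\ldots,J_r$ be the maximal intervals of $[n]\setminus S$. Choosing $\pi\in\NCirr(n)$ with $\pi_1=S$ amounts to choosing a non-crossing partition of each $J_i$. Applying \eqref{eq:psi} to each $w_{J_i}$ therefore gives
\[
	\sum_{\pi:\ \pi_1=S}\frac{h'_{\pi^\circ}(w)}{t(\pi^\circ)!}
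	=\Psi(w_{J_1})\cdots\Psi(w_{J_r})
	=\sum_{\pi:\ \pi_1=S}k'_{\pi^\circ}(w).
\]
Multiply by $k^{(c)}(w_S)$ and sum over $S$. The left-hand side becomes $e^{r_{\rho'}}(k^{(c)})(w)$, by Lemma~\ref{lem:key} and $\rho'=h'$. The right-hand side becomes $\beta(w)$, by \eqref{eq:irr}. As in \cite{CEF}, the identity $e^{-z}(e^z-1)/z=(e^{-z}-1)/(-z)$ now gives
\[
	k^{(c)}=e^{-r_{\rho'}}(\beta)=e^{-r_{\rho'}}W_{\rho'}(\mathsf{P})=W_{-\rho'}(\mathsf{P}).
\]
The explicit formula is \eqref{eq:W} with $\alpha=\mathsf{P}=h^{(c)}$ and $\gamma=-h'$.
\end{proof}

\end{document}
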